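\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\eps{\varepsilon} \def\O{\Omega}
\def\curl{\operatorname{curl}} \def\div{\operatorname{div}}
\def\diam{\operatorname{diam}}
\def\Im{\operatorname{Im}} \def\Re{\operatorname{Re}}
\def\cE{\mathcal{E}} \def\cK{\mathcal{K}} \def\cD{\mathcal{D}}
\def\cN{\mathcal{N}} \def\cT{\mathcal{T}} \def\fI{\mathfrak{I}}
\def\J{\mathbf{J}} \def\E{\mathbf{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the infinite tilt modulus of Ginzburg-Landau minimizers in samples with arbitrarily weak columnar defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

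Abstract: We study the three-dimensional Ginzburg-Landau functional in a large sample with columnar defects, when the applied field has a small component $H_\perp$ transverse to the columns. The Ginzburg-Landau parameter is fixed and arbitrary, and the longitudinal field may take any value below the upper critical field. For a sufficiently fine array of arbitrarily thin and arbitrarily weak defects with independent random strengths, we prove that the mean transverse induction is $O(|H_\perp|/|\log|H_\perp||)$. The tilt modulus is therefore infinite. We deduce that the linear resistivity of the ground state vanishes. These are the zero-temperature forms of the two properties by which Nelson and Vinokur characterized the Bose glass. For a dense set of strengths we also show that the transverse field is expelled altogether below a positive threshold.

\section{Introduction}

Above its first critical field, a type-II superconductor is threaded by vortex lines. An applied current pushes on these lines and, if they are free to move, the material acquires an Ohmic resistance. An effective way of holding them in place is to fill the sample with parallel \textit{columnar defects}. Mathematical work on such composites usually takes the applied field to be exactly parallel to the columns and passes to a cross-section. This leaves two basic questions open. Do the lines stay with the columns when the field is tilted? Does the Ohmic resistance disappear?

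We address both questions for the Ginzburg-Landau energy
\begin{equation}\label{GL0}
\frac12\int_\O|(\nabla-iA)u|^2+\frac1{4\eps^2}\int_\O(a-|u|^2)^2+\frac12\int_\O|\curl A-H|^2,\qquad \O\subset\R^3 .
\end{equation}
Here $u$ is the order parameter, $B=\curl A$ is the induction, $H$ is the applied field, and $1/\eps$ is the Ginzburg-Landau parameter. The pinning term $a$ does not vary along the columns.

In two dimensions, the attraction of vortices to the minima of $a$ was studied in \cite{CR,ASS}, and pinning by normal inclusions and by holes in \cite{AB05,AB06}. Berlyand and Rybalko \cite{BR} homogenized a lattice of small holes and found nested regions of constant vorticity. Berlyand, Golovaty, Iaroshenko and Rybalko \cite{BGIR}, whose work is our starting point, showed that for finitely many shrinking holes the degrees of the pinned vortices can be computed from $\mathbb S^1$-valued maps. In three dimensions, recent work on \eqref{GL0} describes the vortex-free state and the first critical field \cite{DRY,Rom}. The rigorous result closest to our subject is that of Alama, Bronsard and Sandier \cite{ABS}, who found a lock-in of the flux direction for the layered Lawrence-Doniach model in oblique fields of order $|\log\eps|$. These works concern the limit $\eps\to0$ in a bounded sample or period cell.

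On the physical side, Nelson and Vinokur \cite{NV92,NV93} predicted that random columnar defects turn the vortex lattice into a \textit{Bose glass}, a phase with infinite tilt modulus and zero linear resistivity. The tilt modulus is $c_{44}=B_3\,\partial H_\perp/\partial B_\perp$, so the first property means that $B_\perp=o(|H_\perp|)$. They further predicted that $B_\perp=0$ below a critical value of $|H_\perp|$. This \textit{transverse Meissner effect} has been observed experimentally \cite{Sm}. For weak disorder, the predictions are supported by replica calculations on elastic models \cite{GLD}. We know of no earlier proof of any of them for the Ginzburg-Landau functional.

We prove the two defining properties for ground states, with $\eps$ fixed and for arbitrarily weak defects. We obtain the transverse Meissner effect for a dense set of defect strengths. The main difficulty is that the ground state is unknown: weak defects act collectively, and the vortices need not sit on them, be well separated, or form a lattice. Our argument uses no information on their arrangement.

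The mechanism is related to a physical observation: a defect pins strongly, however weak it is, when the elastic compliance of the vortex system diverges \cite{BGK}. To exploit this, we combine a deformation of Mermin-Wagner type \cite{MW} with an average over one random parameter, in the spirit of Wegner \cite{We} and of Aizenman and Wehr \cite{AW}. We also adapt the argument of Elliott, Matano and Tang \cite{EMT} that excludes nodal lines, and a maximum principle of the kind used by Jaffe and Taubes \cite{JT}.

The results are stated in Section \ref{s:main}. Section \ref{s:dec} splits the energy into a cross-sectional part and a tilt part. In Section \ref{s:nodal} we show that cross-sections of nearly minimal energy contain no long channels of small density. This is used in Section \ref{s:flux} to bound the transverse flux by the variation of the density along the defects, which is in turn estimated in Section \ref{s:resp}. The theorems are proved in Sections \ref{s:p12} and \ref{s:p3}. The Appendix contains pointwise estimates.

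\section{Main results}\label{s:main}

We write $x=(y,z)\in\R^2\times\R$ and denote by $S(y,r)$ the open square with center $y$ and half-side $r$. For integers $1\le Z\le L$ let
\[
Q_L=S(0,L/2),\qquad \O=Q_L\times(0,Z),
\]
and let $\av{\cdot}$ be the average over $\O$. We fix $\eps>0$ and $h\ge0$, and take $H=(H_\perp,h)$ with $H_\perp\in\R^2$, $|H_\perp|\le1$. A \textit{configuration} is a pair $X=(u,A)$ of class $H^1$, with no boundary conditions. We set $\nabla_A=\nabla-iA$, $\rho=|u|^2$, $\J=\Im(\bar u\nabla_Au)$, and $B=(B_\perp,B_3)$. Dropping a constant from \eqref{GL0}, we minimize
\[
GL[X]=\int_\O\frac12|\nabla_Au|^2+\frac{\rho^2-2a(y)\rho}{4\eps^2}+\frac12|B-H|^2 .
\]
As in \cite{BGIR}, the field energy is integrated over the sample only. Thus $H$ is the internal field, and demagnetization is not included. The energy of a planar configuration in $U\subset\R^2$ is
\[
F[X;U]=\int_U\frac12|\nabla_Au|^2+\frac{\rho^2-2a\rho}{4\eps^2}+\frac12(\curl A-h)^2,\qquad m_L=\min F[\,\cdot\,;Q_L].
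\]
Truncating $|u|$ shows that minimizers of both energies satisfy $\rho\le M$ whenever $|a|\le M$. The normal state has zero planar energy, and we assume that it is nowhere optimal.

\begin{definition}\label{d:adm}
Fix $M,R_0\ge1$ and $\mu_0>0$. A measurable function $a$ on $\R^2$ is \textit{admissible} if $|a|\le M$ and every square $S=S(y,R_0)$ carries a configuration $Y=(v,A)$ with $v\in H^1_0(S)$ and $F[Y;S]\le-\mu_0$.
\end{definition}

A bounded $a$ is admissible, with suitable constants, if $\inf a>\eps^2h$: take for $v$ a small multiple of a truncated lowest Landau state. For $a\equiv1$ this covers all fields below $H_{c2}=\eps^{-2}$. The definition also allows normal inclusions, on which $a<0$.

The defects are disks $D_j\subset S(\ell j,\ell/2)$, $j\in\Z^2$, of common radius $\delta$, where $0<\ell\le1$. Their positions in the cells are arbitrary. Given a background $a_0$ and an amplitude $\sigma\in(0,1]$, we set
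\begin{equation}\label{a}
a=a_\omega=a_0-\sigma\sum_{j\in\Z^2}\omega_j\mathbf 1_{D_j},\qquad \omega\in[0,1]^{\Z^2}.
\end{equation}
We assume that all the $a_\omega$ are admissible. If $a_0$ is admissible, this holds for all small $\sigma$ with the constants $M+1$, $R_0$, $\mu_0/2$.

Throughout, $\ell_0>0$ is the number defined in \eqref{l0}, which depends only on $\eps,h,M,R_0,\mu_0$. The positive constants $c,C$ may depend on these parameters and on $\ell$. They do not depend on $\sigma,\delta,\omega,L,Z$ or $H_\perp$.

\begin{theorem}\label{t:tilt}
Let $\ell\le\ell_0$, and let the $\omega_j$ be independent random variables with densities bounded by $\Lambda$. Almost surely, for all $0<|H_\perp|\le c\delta^2$ and any choice of minimizers of $GL$,
\[
\limsup_{L\ge Z\to\infty}|\av{B_\perp}|\le\frac{C\Lambda}{\sigma\delta^2}\,\frac{|H_\perp|}{\big|\log|H_\perp|\big|}.
\]
\end{theorem}

To discuss resistivity, consider the time-dependent Ginzburg-Landau equations in $Q_L$, in the temporal gauge and with gauge-periodic boundary conditions:
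\[
\partial_tu=\nabla_A^2u+\eps^{-2}(a-\rho)u,\qquad \E+\J=I-\nabla^\perp\curl A,\qquad \E=-\partial_tA .
\]
Here $\E$ is the electric field and $I\in\R^2$ is the applied mean current density. By a \textit{solution} we mean one that lies in $H^1(Q_L\times(0,T))$ and obeys the usual energy identity
\begin{equation}\label{diss}
F[X(t);Q_L]+\int_0^t\!\!\int_{Q_L}\big(|\partial_tu|^2+|\E|^2\big)=F[X(0);Q_L]+\int_0^t\!\!\int_{Q_L}I\cdot\E .
\end{equation}

\begin{theorem}\label{t:res}
Under the assumptions of Theorem \ref{t:tilt}, the following holds almost surely. Let $T\ge1$ and $0<|I|^2T\le c\delta^4$, and let $X_L$ be solutions that start at the ground state energy, that is, $F[X_L(0);Q_L]\le m_L+o(L^2)$. Then
\[
\limsup_{L\to\infty}\Big|\frac1{TL^2}\int_0^T\!\!\int_{Q_L}\E\Big|\le\frac CT+\frac{C\Lambda}{\sigma\delta^2}\,\frac{|I|}{|\log(|I|^2T)|}.
\]
\end{theorem}

For $T=|I|^{-3/2}$, the ratio of the mean electric field to the current is $O(1/|\log|I||)$. Under Ohm's law this ratio would stay bounded away from zero, and each vortex would travel a distance of order $|I|^{-1/2}$.

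\begin{theorem}\label{t:lock}
Let $\ell\le\ell_0$. For every $\omega\in[0,1]^{\Z^2}$ and $t\in(0,1]$ there is $\omega'\in[0,1]^{\Z^2}$ with $\sup_j|\omega'_j-\omega_j|\le t$ and the following property. If $a=a_{\omega'}$ and $|H_\perp|\le c\delta\sqrt{\sigma t}$, then for all $L\ge Z\ge1$ every minimizer of $GL$ satisfies
\[
\big\langle|(\partial_z-iA_3)u|^2+|B_\perp|^2\big\rangle\le C/Z .
\]
\end{theorem}

Thus, for a dense set of strengths, the reduction to a cross-section remains exact in the bulk over a whole cone of field directions. The next statement shows that these effects are due to the defects. Its hypothesis says that the Meissner state of the pure material is not optimal, that is, $h>H_{c1}$.

\begin{proposition}\label{p:pure}
Suppose that $\limsup_Lm_L/L^2<h^2/2-1/(4\eps^2)$ for $a\equiv1$. There are $c,C>0$, depending only on $\eps$ and $h$, such that if $|a-1|\le\sigma\le c$ and $0<|H_\perp|\le c$, then minimizers of $GL$ satisfy
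\[
\liminf_{L\ge Z\to\infty}\av{B_3}\ge c,\qquad \liminf_{L\ge Z\to\infty}|\av{B_\perp}|\ge c|H_\perp|-\frac{C\sigma}{|H_\perp|}.
\]
\end{proposition}

\begin{remark}
For $a_0\equiv1$ and $H_{c1}<h<H_{c2}$, the tilt modulus is therefore finite at $\sigma=0$ and infinite for every small $\sigma>0$. For fixed $\delta$ and $t$, the critical transverse field in Theorem \ref{t:lock} is of exact order $\sqrt\sigma$.
\end{remark}

\begin{remark}
The background $a_0$ may itself be random and independent of $\omega$, and it may contain any pattern of strong inclusions compatible with Definition \ref{d:adm}. The condition $\ell\le\ell_0$ ensures that a vortex cannot pass between the defects unnoticed. It does not involve $\sigma$ or $\delta$, but $\ell_0$ is obtained by compactness and is not explicit.
\end{remark}

\begin{remark}
We do not prove that independent strengths give a positive critical transverse field, nor that the bound of Theorem \ref{t:res} persists as $T\to\infty$ at fixed $I$. Thermal fluctuations are not considered.
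\end{remark}

Theorem \ref{t:tilt} is proved in two steps. First, transverse flux forces the density on the defects to vary with $z$. Second, if the density on a defect varies with $z$, then a weakening of superconductivity on that defect can be offset by stretching the portions where the density is low. Since points have zero capacity in the plane, this costs very little, so the minimal energy is very strongly concave in $\omega_j$. But a concave function with bounded slope can be very strongly concave only on a small set.

\section{Energy decomposition}\label{s:dec}

For a configuration $X$ in $\O$, let $X^z=(u,A_1,A_2)(\cdot,z)$ be its cross-section. Define
\[
k=|(\partial_z-iA_3)u|^2+|B_\perp|^2,\qquad \cK[X]=\av k,\qquad \cE[X]=\frac1{L^2Z}\int_0^Z\big(F[X^z;Q_L]-m_L\big)\,dz\ge0 .
\]
Then
\begin{equation}\label{dec}
\frac{GL[X]}{L^2Z}=\frac{m_L}{L^2}+\frac{|H_\perp|^2}2+\cE[X]+\frac12\cK[X]-H_\perp\cdot\av{B_\perp}.
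\end{equation}
The energy gained by tilting is
\begin{equation}\label{D}
\cD(H_\perp)=\max_X\Big\{H_\perp\cdot\av{B_\perp}-\cE[X]-\tfrac12\cK[X]\Big\}=\frac{m_L}{L^2}+\frac{|H_\perp|^2}2-\frac{\min GL}{L^2Z}.
\end{equation}
A planar minimizer extended independently of $z$ shows that $\cD\ge0$. Hence every minimizer of $GL$ satisfies
\begin{equation}\label{basic}
\cD(H_\perp)\le|H_\perp|\,|\av{B_\perp}|,\qquad \cE+\tfrac12\cK\le|H_\perp|\,|\av{B_\perp}| .
\end{equation}
By Lemma \ref{l:pt} of the Appendix, it also satisfies
\begin{equation}\label{pt}
\rho\le M,\qquad|\nabla_Au|+|\curl A|+|\nabla\curl A|\le C_0=C_0(\eps,h,M).
\end{equation}
The same bounds hold for its cross-sections.

We need a local version of the excess $F-m_L$, in which competitors may change the number of flux quanta.

\begin{definition}
Let $X=(u,A)$ be a configuration in a square $Q$, and let $S\subset Q$ be a square. A configuration $\widetilde X$ in $Q$ is a \textit{modification of $X$ in $S$} if it equals $(e^{in\theta}u,A+n\nabla\theta)$ in $Q\setminus S$, where $n\in\Z$ and $\theta$ is the polar angle about some point of $S$. We denote by $\Gamma(X;S)$ the supremum of $F[X;Q]-F[\widetilde X;Q]$ over all such modifications.
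\end{definition}

The quantity $\Gamma$ is gauge-invariant and increases with $S$. On a square disjoint from $S$, the angle $\theta$ has a smooth branch, so a modification in $S$ acts there as a gauge transformation. Modifications in disjoint squares $S_i\subset Q_L$ can therefore be performed one after another, and their gains add up:
\begin{equation}\label{add}
\sum_i\Gamma(X;S_i)\le F[X;Q_L]-m_L .
\end{equation}

\begin{lemma}\label{l:paste}
Let $|a|\le M$, and let $X=(u,A)$ be a configuration in $Q$ with $|u|^2\le M$. Let $S=S(y,r)$, $S'=S(y,r')$ and $S''=S(y,r'+1)\subset Q$, where $r'\ge r+1$. Let $Y=(v,A')$ be a configuration in $S$.
\begin{enumerate}
\item[(i)] If $v\in H_0^1(S)$, there is a modification $\widetilde X$ of $X$ in $S''$ with $|\tilde u|=|v|$ in $S$, $|\tilde u|\le|u|$ elsewhere, and
\[
F[\widetilde X;Q]-F[X;Q]\le F[Y;S]-F[X;S']+\frac{\pi^2}{2|S'\setminus S|}+C\int_{S''\setminus S'}|u|^2 .
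\]
\item[(ii)] If $r=L/2$, $r'=r+1$ and $|v|^2\le M$, there is a modification $\widetilde X$ in $S''$ with $|\tilde u|^2\le M$, with $|\tilde u|=|v|$ in $S(y,r-1)$, and with
\[
F[\widetilde X;Q]-F[X;Q]\le F[Y;S]-F[X;S]+CL .
\]
\end{enumerate}
Here $C$ depends only on $\eps$ and $M$.
\end{lemma}

\begin{proof}
For a smooth cutoff $0\le\phi\le1$ with compactly supported gradient, integration by parts gives
\begin{equation}\label{ims}
\int|\nabla_A(\phi u)|^2=\int\phi^2|\nabla_Au|^2-\int\phi\,\Delta\phi\,|u|^2 .
\end{equation}
Replacing $u$ by $\phi u$ changes the potential term by at most $C\int_{\{\phi\ne1\}}|u|^2$.

(i) Let $b=\curl A$. Define $\tilde b=\curl A'$ in $S$, $\tilde b=h+\beta/|S'\setminus S|$ in $S'\setminus S$, and $\tilde b=b$ elsewhere. We choose $|\beta|\le\pi$ so that $\int(\tilde b-b)=2\pi n$ with $n\in\Z$. Let $A^*\in H^1_{loc}(\R^2)$ have curl equal to $\tilde b-b$, extended by zero. Outside $S'$ the field $A^*-n\nabla\theta$ has zero curl and zero circulation, so it is a gradient. After subtracting the gradient of an $H^2_{loc}$ extension of its potential, we have $A^*=n\nabla\theta$ outside $S'$.

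Put $\widetilde A=A+A^*$. In $S$ we have $\widetilde A=A'+\nabla\varphi$ for some $\varphi\in H^2(S)$. Set $\tilde u=e^{i\varphi}v$ in $S$ and $\tilde u=e^{in\theta}\phi u$ elsewhere, where $\phi=0$ near $\overline{S'}$, $\phi=1$ near and outside $\partial S''$, and $|\Delta\phi|\le C$. The estimate follows from \eqref{ims}.

(ii) Cut $v$ off within distance one of $\partial S$. By \eqref{ims} this costs at most $CL$. Then apply (i), noting that $F[X;S'\setminus S]\ge-CL$.
\end{proof}

\section{Absence of nodal lines}\label{s:nodal}

Flux could slide freely along a curve on which $u$ vanishes. The following proposition excludes long curves of this kind, and also those on which $u$ is merely small.

\begin{proposition}\label{p:nodal}
There are $\eta\in(0,1)$ and $R_1\ge1$, depending only on $\eps,h,M,R_0,\mu_0$, with the following property. Let $a$ be admissible. Let $X$ be a planar configuration that satisfies \eqref{pt} in a square containing $S(y,4R_1)$, and assume that $\Gamma(X;S(y,4R_1))\le\eta$. Then every path that joins $y$ to the circle of radius $R_1$ about $y$, within the closed disk, contains a point where $\rho\ge8\eta$.
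\end{proposition}

\begin{proof}
\textit{Step 1: no large normal regions.} Apply Lemma \ref{l:paste}(i) with the configuration $Y$ of Definition \ref{d:adm}, taking $r'$ so large that $\pi^2/(2|S'\setminus S|)\le\mu_0/4$. Put $r_0=r'+1$. Since $F[X;S']\ge-C\int_{S'}\rho$, we obtain
\[
\Gamma(X;S(y,r_0))\ge\tfrac34\mu_0-Cr_0^2\sup_{S(y,r_0)}\rho .
\]
Thus there is $\eta_0>0$ such that every square $S(y,r_0)$ with $\Gamma\le\mu_0/2$ contains a point where $\rho\ge\eta_0$.

\textit{Step 2: passing to a limit.} Suppose that the proposition fails for $\eta=1/n$, $R_1=n$ and every $n$. Let $a_n$, $X_n$, $\gamma_n$ be the corresponding pinning terms, configurations and paths. Choose orthonormal coordinates $(s_1,s_2)$ in which $\gamma_n$ runs from $(0,0)$ to $(n,0)$. In the strip $0<s_1<n$, the path $\gamma_n$ separates $\{s_2>n\}$ from $\{s_2<-n\}$.

For large $n$, Step 1 provides a point with $\rho_n\ge\eta_0>8/n$ within distance $2r_0$ of each point $(n/2,m)$, where $m\in\Z$ and $|m|\le2n$. The first and the last of these points are separated by $\gamma_n$ in the strip. Hence so are two consecutive ones. Translate so that these two are $0$ and $y_n'$. Then $|y'_n|\le1+4r_0$, and the translated strips and squares exhaust the plane.

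We use the gauge $A_n(y)=y^\perp\int_0^1s\,b_n(sy)\,ds$, where $b_n$ is the magnetic field of $X_n$. By \eqref{pt}, both $A_n$ and $u_n$ are uniformly Lipschitz on compact sets. Along a subsequence, $(u_n,A_n)\to(u,A)$ locally uniformly, $\nabla u_n$ and $a_n$ converge weakly-$*$ in $L^\infty_{loc}$ to $\nabla u$ and some $a$, and $y_n'\to y'$.

We have $u(0)\ne0$ and $u(y')\ne0$. Moreover, $0$ and $y'$ lie in different components of $\{u\ne0\}$. Indeed, a path in that set joining them would avoid $\gamma_n$ for large $n$, because $\rho_n<8/n$ on $\gamma_n$, and would connect $0$ to $y_n'$ in the strip.

For $w\in C_c^\infty(\R^2;\mathbb C)$ and large $n$, replacing $u_n$ by $u_n+w$ lowers the energy by at most $1/n$. The change of energy is affine in $\nabla u_n$ and $a_n$, so we can pass to the limit. Thus $u$ minimizes the energy under compactly supported perturbations, with $A$ fixed. Consequently
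\begin{equation}\label{ELu}
-\nabla_A^2u=\eps^{-2}(a-|u|^2)u ,
\end{equation}
and the quadratic form
\[
\mathcal Q(w)=\int|\nabla_Aw|^2+\eps^{-2}(|u|^2-a)|w|^2+2\eps^{-2}(\Re\bar uw)^2
\]
is nonnegative on compactly supported $H^1$ functions.

\textit{Step 3: the contradiction.} Let $U$ be the component of $\{u\ne0\}$ that contains $0$. The function $v=iu\mathbf 1_U$ is locally Lipschitz, and $\Re\bar uv=0$. Let $\phi$ be real, Lipschitz and compactly supported. Testing \eqref{ELu} with $\phi^2u\mathbf 1_U$ gives
\[
\mathcal Q(\phi v)=\int_U|\nabla\phi|^2|u|^2\le M\int|\nabla\phi|^2 .
\]
Choose logarithmic cutoffs $\phi_m$ with $\phi_m=1$ in $\{|y|\le m\}$ and $\int|\nabla\phi_m|^2\to0$. By the Cauchy-Schwarz inequality for $\mathcal Q$, we have $\mathcal Q(\phi_mv,w)\to0$ for every test function $w$. Therefore
\[
-\nabla_A^2v=\eps^{-2}(a-|u|^2)v\quad\text{in }\R^2 .
\]
Since $A$ is locally Lipschitz, $v\in H^2_{loc}$ and $|\Delta v|\le C_K(|v|+|\nabla v|)$ on every compact set $K$. By the unique continuation theorem \cite{Ar}, such a function vanishes identically if it vanishes on an open set. But $v=0$ near $y'$, while $v(0)\neq0$.
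\end{proof}

By \eqref{pt}, $|\nabla\rho|\le2\sqrt M\,C_0$. We now fix
\begin{equation}\label{l0}
\ell_0=\min\Big\{1,\ \frac{\eta}{6\sqrt M\,C_0}\Big\},
\end{equation}
and assume from here on that $\ell\le\ell_0$. Then $\rho$ varies by at most $\eta$ over a distance $3\ell$.

\section{Estimate of the transverse flux}\label{s:flux}

Let $\fI_L=\{j:D_j\subset Q_L\}$. For a planar configuration $Y$, let $p_j[Y]$ be the average of the density over $D_j$. For a configuration $X$ in $\O$ we write $p_j(z)=p_j[X^z]$. The next proposition shows that transverse flux requires the $p_j$ to vary. We state it with auxiliary functions $q_j$, which will be chosen differently for Theorems \ref{t:tilt} and \ref{t:lock}.

\begin{proposition}\label{p:flux}
Let $X$ be a minimizer of $GL$, and let $q_j:[0,Z]\to[0,M]$, $j\in\fI_L$, be Lipschitz functions. Put
\[
\cT=\frac1{L^2Z}\sum_{j\in\fI_L}\int_0^Z|q_j'|\,dz,\qquad \cN=\frac1{L^2Z}\sum_{j\in\fI_L}\int_0^Z|p_j-q_j|^2\,dz .
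\]
Then
\begin{equation}\label{flux}
|\av{B_\perp}|\le C\cT+C\cK^{1/2}\Big(\cE+\cN+\frac1L\Big)^{1/2}+\frac CZ .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: vorticity.} Fix a smooth function $\psi$ on $[0,\infty)$ with $\psi(s)=1/s$ for $s\ge\eta$. Using $\curl\J=\Im(\overline{\nabla_Au}\times\nabla_Au)-\rho B$, we define and compute
\[
\mu=B+\curl(\psi(\rho)\J)=(1-\rho\psi(\rho))B+\psi'(\rho)\nabla\rho\times\J+\psi(\rho)\Im(\overline{\nabla_Au}\times\nabla_Au).
\]
This field is divergence-free, and it is bounded by \eqref{pt}. It vanishes in $\{\rho>\eta\}$, where $\psi(\rho)\J+A$ is locally the gradient of the phase of $u$. Every term in a horizontal component of a cross product contains the vertical component of one of the factors. Hence $|\mu_\perp|\le C\sqrt k$.

Let $e\in\R^2$ be a unit vector, and let $\xi$ be a Lipschitz function in $\O$ with $|\xi-e\cdot y|\le C$. Both $\int_\O(\mu-B)_\perp\cdot e$ and $\int_\O\mu\cdot\nabla(\xi-e\cdot y)$ are integrals of bounded functions over $\partial\O$, whose area is at most $6L^2$. Therefore
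\begin{equation}\label{stokes}
\Big|\int_\O B_\perp\cdot e\Big|\le C\int_\O|\partial_z\xi|+C\int_{\{\rho\le\eta\}}\sqrt k\,|\nabla_y\xi|+CL^2 .
\end{equation}
We shall construct $\xi$ so that it is locally constant in $y$ on most of $\{\rho\le\eta\}$.

\textit{Step 2: the test function.} Set $q_j=0$ for $j\notin\fI_L$. Let $q(\cdot,z)$ be the piecewise bilinear function with $q(\ell j,z)=q_j(z)$. Let $w$ be equal to $0$ where $q\le4\eta$, equal to $1$ where $q\ge6\eta$, and affine in $q$ in between. Then $|\nabla_yw|\le C$. With $r=2R_1$, define
\begin{equation}\label{xi}
\xi(y,z)=\inf_\gamma\Big\{e\cdot\gamma(1)+r\max_\gamma w(\cdot,z)+2(\diam\gamma-r)_+\Big\},
\end{equation}
where $\gamma:[0,1]\to\R^2$ ranges over the paths that start at $y$. We call the expression in braces the cost of $\gamma$.

The constant path costs $e\cdot y+rw(y,z)$, while every path costs at least
\begin{equation}\label{cost}
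e\cdot y+r\big(\max_\gamma w-1\big)+(\diam\gamma-r)_+ .
\end{equation}
Thus $|\xi-e\cdot y|\le r$, and paths of diameter greater than $3r$ can be ignored. Prefixing a segment to a path shows that $|\nabla_y\xi|\le C$. Also,
\[
|\xi(y,z)-\xi(y,z')|\le C\sum_{|\ell j-y|\le3r+2}|q_j(z)-q_j(z')| .
\]
It follows that $\xi$ is Lipschitz and $\av{|\partial_z\xi|}\le C\cT$.

\textit{Step 3: good points.} Call $(y,z)$ \textit{good} if
\begin{enumerate}
\item[(a)] $S(y,4R_1)\subset Q_L$;
\item[(b)] $\Gamma(X^z;S(y,4R_1))\le\eta$;
\item[(c)] $|p_j(z)-q_j(z)|\le\eta$ for all $j\in\fI_L$ with $|\ell j-y|\le R_1+2\ell$.
\end{enumerate}
We claim that if $(y,z)$ is good and $\rho(y,z)\le\eta$, then $\xi(\cdot,z)$ is constant near $y$.

By (a), all the indices with $|\ell j-y|\le R_1+2\ell$ belong to $\fI_L$. By (c) and \eqref{l0}, we then have $|q-\rho|\le2\eta$ in the closed disk of radius $R_1$ about $y$. Hence $w=0$ in a small disk $U$ about $y$. Moreover, by Proposition \ref{p:nodal}, every path from $y$ that reaches distance $R_1$ meets $\{w=1\}$.

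Let $y'\in U$. By \eqref{cost}, a path from $y'$ that meets $\{w=1\}$ costs at least $e\cdot y'$, which is the cost of the constant path. Such paths can be discarded. The remaining paths stay within distance $R_1$ of $y$, so the last term in \eqref{xi} vanishes for them. Prefixing a segment contained in $U$ does not change their cost. Thus $\xi(y',z)$ does not depend on $y'\in U$, as claimed.

\textit{Step 4: the remaining points.} Fix $z$. Condition (a) fails on a set of area at most $CL$. Condition (c) fails on a set of area at most $C\sum_j|p_j(z)-q_j(z)|^2$. For (b), take a maximal disjoint family of squares $S(y,4R_1)\subset Q_L$ with $\Gamma>\eta$. By \eqref{add} it has at most $(F[X^z;Q_L]-m_L)/\eta$ members. The doubled squares cover all the points where (a) holds and (b) fails.

By Step 3, the set $\{\rho\le\eta,\ \nabla_y\xi\ne0\}$ therefore has volume at most $CL^2Z(\cE+\cN+1/L)$. Applying the Cauchy-Schwarz inequality in \eqref{stokes} gives \eqref{flux}.
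\end{proof}

\section{Response to a single defect}\label{s:resp}

Fix $H_\perp$, $L$ and $Z$, and let $f(\omega)=\min GL$ for $a=a_\omega$. For $j\in\fI_L$, the strength $\omega_j$ enters $GL$ only through the term
\[
\alpha\,\omega_j\int_0^Zp_j\,dz,\qquad\text{where }\ \alpha=\frac{\pi\sigma\delta^2}{2\eps^2}\le C .
\]
Hence $f$ is concave in $\omega_j$, with slopes in $[0,\alpha MZ]$. Let $\omega^{j,t}$ be obtained from $\omega$ by adding $t$ to $\omega_j$. For $\omega_j\in(0,1)$ define
\[
\chi_j(\omega)=\liminf_{n\to\infty}n^2\big(2f(\omega)-f(\omega^{j,1/n})-f(\omega^{j,-1/n})\big)\ge0 .
\]
For almost every $\omega_j$, this is the density of the absolutely continuous part of the nonnegative measure $-\partial_{\omega_j}^2f$. Thus $\int_0^1\chi_j\,d\omega_j\le\alpha MZ$. Under the assumptions of Theorem \ref{t:tilt}, the random variable
\begin{equation}\label{chi}
\chi=\frac1{\alpha L^2Z}\sum_{j\in\fI_L}\chi_j\qquad\text{satisfies}\qquad\mathbb E\chi\le C\Lambda .
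\end{equation}

\begin{lemma}\label{l:resp}
Let $X$ be a minimizer of $GL$, and let $j\in\fI_L$ with $\omega_j\in(0,1)$ and $\chi_j<\infty$. Let $\zeta(y,z)=\lambda(y)\vartheta(z)$, where $\lambda$ and $\vartheta$ are Lipschitz, $\lambda=1$ near $\overline{D_j}$, and $\vartheta(0)=\vartheta(Z)=0$. Then
\[
\alpha^2\Big(\int_0^Zp_j\vartheta'\,dz\Big)^2\le\chi_j\int_\O k\,|\nabla\zeta|^2 .
\]
\end{lemma}

\begin{proof}
Since $k$ is bounded, we may assume that $\lambda$ and $\vartheta$ are smooth. For small $s$, the map $\Psi_s(y,z)=(y,z+s\zeta)$ is a diffeomorphism of $\overline\O$ with Jacobian $g=1+s\partial_z\zeta$. Let $X_s=(u_s,A_s)$ be the push-forward of $X$, with $A$ treated as a one-form. Write $\partial_z^A=\partial_z-iA_3$. Then $u_s\circ\Psi_s=u$ and
\[
(\nabla_{A_s}u_s)\circ\Psi_s=\nabla_Au-\frac sg\,\partial_z^Au\,\nabla\zeta,\qquad B_s\circ\Psi_s=\frac1g\big(B_\perp,\ gB_3+sB_\perp\cdot\nabla_y\zeta\big).
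\]
We change variables in $GL[X_s]$. Because $a$ does not depend on $z$, the potential term is affine in $s$. So are the terms containing $H$. Using $1/g=1-s\partial_z\zeta+s^2(\partial_z\zeta)^2/g$, we find, with $G_1$ independent of $s$,
\[
GL[X_s]=GL[X]+sG_1+\frac{s^2}2\int_\O\frac1g\Big(|\partial_z^Au|^2|\nabla\zeta|^2+|B_\perp|^2(\partial_z\zeta)^2+(B_\perp\cdot\nabla_y\zeta)^2\Big).
\]
With $G_2=\int_\O k|\nabla\zeta|^2$, it follows that
\[
GL[X_s]+GL[X_{-s}]\le2f(\omega)+s^2G_2+o(s^2).
\]
On the other hand, with $P=\int_0^Zp_j\vartheta'\,dz$,
\[
\int_0^Zp_j[X_s^z]\,dz=\int_0^Zp_j\,dz+sP .
\]
Let $\beta\in\R$. Use $X_{-\beta t}$ as a competitor for $f(\omega^{j,t})$, and $X_{\beta t}$ as a competitor for $f(\omega^{j,-t})$. Adding the two inequalities gives
\[
2f(\omega)-f(\omega^{j,t})-f(\omega^{j,-t})\ge(2\beta\alpha P-\beta^2G_2)\,t^2+o(t^2).
\]
Hence $\chi_j\ge2\beta\alpha P-\beta^2G_2$ for all $\beta$, which is the assertion.
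\end{proof}

\begin{lemma}\label{l:det}
Let $\tau=|H_\perp|\in(0,c\delta^2]$. Suppose that $\omega_j\in(0,1)$ for all $j\in\fI_L$ and that $\chi<\infty$. Then every minimizer of $GL$ satisfies
\[
|\av{B_\perp}|\le\frac{C\chi\,\tau}{\alpha|\log\tau|}+\frac CZ .
\]
\end{lemma}

\begin{proof}
Put $\Theta=|\av{B_\perp}|$ and $R=\tau^{-1/4}$. We take $c$ so small that $R\ge2$. By \eqref{basic},
\begin{equation}\label{EK}
\cE\le\tau\Theta,\qquad\Theta^2\le\cK\le2\tau\Theta .
\end{equation}
If $Z<R^2$, then $\Theta\le2\tau\le2/Z$ and there is nothing to prove.

Otherwise, divide $(0,Z)$ into $N$ intervals of equal length $d\in[R^2,2R^2]$. Let $p_{j,m}$ be the average of $p_j$ over the $m$-th interval. Let $q_j$ take the value $p_{j,m}$ at the midpoint of that interval, be affine between consecutive midpoints, and be constant before the first and after the last. We have $|p_j'(z)|^2\le C\delta^{-2}\int_{D_j}k(y,z)\,dy$. The Poincar\'e inequality and \eqref{EK} then give
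\begin{equation}\label{Nest}
\cN\le Cd^2\delta^{-2}\cK\le C\delta^{-2}\Theta .
\end{equation}

To estimate $\cT$, let $\vartheta_j$ be affine on each interval, vanish at $0$ and $Z$, and satisfy $\vartheta_j(md)=\operatorname{sign}(p_{j,m}-p_{j,m+1})$ for $1\le m<N$. Then $|\vartheta_j|\le1$, $|\vartheta_j'|\le2/d$, and summation by parts yields
\[
\int_0^Zp_j\vartheta_j'\,dz=\sum_{m=1}^{N-1}|p_{j,m}-p_{j,m+1}|=\int_0^Z|q_j'|\,dz .
\]
Let $\lambda_j(y)$ be equal to $1$ for $|y-\ell j|\le2$, to $0$ for $|y-\ell j|\ge2R$, and to $\log(2R/|y-\ell j|)/\log R$ in between. For $\zeta_j=\lambda_j\vartheta_j$ we have the pointwise bound
\[
\sum_j|\nabla\zeta_j|^2\le\sum_{2\le|y-\ell j|\le2R}\frac1{|y-\ell j|^2\log^2R}+\frac{CR^2}{d^2}\le\frac C{\log R}.
\]
Lemma \ref{l:resp} and the Cauchy-Schwarz inequality in $j$ now give
\begin{equation}\label{Test}
\cT\le\frac1{\alpha L^2Z}\Big(\sum_j\chi_j\Big)^{1/2}\Big(\int_\O k\sum_j|\nabla\zeta_j|^2\Big)^{1/2}\le C\Big(\frac{\chi\,\cK}{\alpha\log R}\Big)^{1/2}.
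\end{equation}
Inserting \eqref{EK}--\eqref{Test} into \eqref{flux}, we obtain
\[
\Theta\le C\Big(\frac{\chi\,\tau\,\Theta}{\alpha|\log\tau|}\Big)^{1/2}+C\frac{\sqrt\tau}{\delta}\,\Theta+\frac CZ .
\]
The middle term is at most $\Theta/2$ when $c$ is small. Young's inequality completes the proof.
\end{proof}

\section{Proof of Theorems \ref{t:tilt} and \ref{t:res}: Tilt modulus and resistivity}\label{s:p12}

Both theorems follow from one inequality, which holds for all configurations and not only for minimizers. Put
\[
\Phi(\tau)=\frac{\Lambda\,\tau}{\sigma\delta^2|\log\tau|}.
\]

\begin{proposition}\label{p:all}
Under the assumptions of Theorem \ref{t:tilt}, the following holds almost surely. For every $\tau=2^{-n}\le c\delta^2$ and every configuration $X$ in $\O$,
\begin{equation}\label{all}
|\av{B_\perp}|\le\frac{\sqrt2}{\tau}\Big(\cE[X]+\frac12\cK[X]\Big)+C\Phi(\tau)+\frac CZ+o(1).
\end{equation}
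Here $o(1)\to0$ as $L\to\infty$ with $\tau$ fixed, uniformly in $Z\le L$ and in $X$.
\end{proposition}

\begin{proof}
Let $H_\perp$ be one of the four vectors $(\pm\tau,0)$, $(0,\pm\tau)$. By \eqref{basic}, \eqref{chi} and Lemma \ref{l:det},
\[
\mathbb E\,\cD(H_\perp)\le C\tau\big(\Phi(\tau)+1/Z\big).
\]
By \eqref{D}, $\cD(H_\perp)$ depends on at most $CL^2$ of the variables $\omega_j$. Changing one of them changes it by at most $2\alpha M/L^2$.

We use the bounded differences inequality \cite{Mc}. It states that if a function of $N$ independent variables changes by at most $d$ when one variable is changed, then it deviates from its mean by more than $s$ with probability at most $2\exp(-2s^2/(Nd^2))$. In our case this probability is at most $2\exp(-cs^2L^2)$, which is summable over the pairs $Z\le L$. By the Borel-Cantelli lemma, almost surely
\[
\cD(H_\perp)\le C\tau\big(\Phi(\tau)+1/Z\big)+o(1)
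\]
for all of the countably many vectors $H_\perp$ under consideration.

Given $X$, one of the four vectors satisfies $H_\perp\cdot\av{B_\perp}\ge\tau|\av{B_\perp}|/\sqrt2$. Now \eqref{all} follows from the definition \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tilt}]
Apply \eqref{all} to a minimizer, with $\tau=2^{-n}\in[2|H_\perp|,4|H_\perp|]$. By \eqref{basic}, the first term on the right is at most $|\av{B_\perp}|/\sqrt2$, so it can be absorbed. Since $\Phi(\tau)\le C\Phi(|H_\perp|)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]
We regard time as the vertical coordinate. Let $W$ be the maximum of $L^{-2}|\int_0^t\int_{Q_L}\E|$ over $t\in[0,T]$, and let it be attained at $T_*$. By \eqref{diss}, for all $t\le T$,
\[
F[X_L(t);Q_L]-m_L+\int_0^t\!\!\int_{Q_L}\big(|\partial_tu|^2+|\E|^2\big)\le L^2\big(|I|W+o(1)\big).
\]
Take $Z=\lceil\sqrt T\,\rceil$ and $L\ge Z$. Define a configuration $X$ in $\O$ by $X^z=X_L(T_*z/Z)$ and $A_3=0$. Its transverse field $B_\perp=(-\partial_zA_2,\partial_zA_1)$ is a rotation of $(T_*/Z)\E$. Since $T_*\le Z^2$, we get
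\[
|\av{B_\perp}|=W/Z,\qquad\cE[X]\le|I|W+o(1),\qquad\cK[X]\le|I|W+o(1).
\]
Apply \eqref{all} with $\tau=2^{-n}\in[6|I|Z,12|I|Z]$, which is allowed when $|I|^2T\le c\delta^4$ with $c$ small. The first term on the right is at most $W/(2Z)+o(1)$. Hence
\[
\limsup_{L\to\infty}W\le C+CZ\Phi(\tau)\le C+\frac{C\Lambda\,|I|\,T}{\sigma\delta^2|\log(|I|^2T)|}.
\]
Dividing by $T$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{t:lock}: Transverse Meissner effect}\label{s:p3}

We use a standard device of convex analysis: minimizing the energy minus a small quadratic term yields a linear perturbation for which the energy grows quadratically away from its minimum. In this section a subscript on $F$ indicates the strengths of the defects.

\begin{proof}[Proof of Theorem \ref{t:lock}]
Put $\hat\omega_j=(1-t)\omega_j+t$. On configurations $Y$ in $Q_L$ with density at most $M$, consider
\[
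\widehat F_L[Y]=F_{\hat\omega}[Y;Q_L]-\frac{\alpha t}{2M}\sum_{j\in\fI_L}p_j[Y]^2 .
\]
Let $X_n$ minimize $\widehat F_n$ in this class. It exists by the direct method in the Coulomb gauge. Set $p^n_j=p_j[X_n]$ for $j\in\fI_n$ and $p_j^n=0$ otherwise, and define
\[
\omega_j^n=\hat\omega_j-\frac tM\,p_j^n .
\]
Then $\omega_j^n\in[0,1]$ and $|\omega^n_j-\omega_j|\le t$. Along a diagonal subsequence, $p_j^n\to p_j^*$ and $\omega^n_j\to\omega_j'$ for every $j$.

Fix $L$ and $Y$, and let $n\ge L+4$. Insert $Y$ into $X_n$ by Lemma \ref{l:paste}(ii). Only $O(L)$ defects meet the transition layer, so the minimality of $X_n$ gives
\[
\widehat F_L[Y]\ge\widehat F_L[X_n]-CL .
\]
Completing the square, we have
\[
F_{\omega^n}[Y;Q_L]=\widehat F_L[Y]+\frac{\alpha t}{2M}\sum_{j\in\fI_L}\Big((p_j[Y]-p_j^n)^2-(p_j^n)^2\Big)+O(L),
\]
where the error comes from the defects that meet $\partial Q_L$. The same identity holds with $X_n$ in place of $Y$. Subtracting the two,
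\[
F_{\omega^n}[Y;Q_L]-\frac{\alpha t}{2M}\sum_{j\in\fI_L}(p_j[Y]-p_j^n)^2\ge F_{\omega^n}[X_n;Q_L]-CL\ge m_L(\omega^n)-CL .
\]
The minimal energy $m_L$ is a continuous function of finitely many strengths. Letting $n\to\infty$, we find
\begin{equation}\label{growth}
\frac{\alpha t}{2M}\sum_{j\in\fI_L}(p_j[Y]-p_j^*)^2\le F_{\omega'}[Y;Q_L]-m_L(\omega')+CL .
\end{equation}

Now let $X$ minimize $GL$ for $a=a_{\omega'}$. We apply Proposition \ref{p:flux} with the constant functions $q_j=p_j^*$. Then $\cT=0$, and \eqref{growth}, applied to the cross-sections, gives $\alpha t\,\cN\le C(\cE+1/L)$. Since $\alpha t\le C$, it follows that
\[
|\av{B_\perp}|\le\frac C{\sqrt{\alpha t}}\Big(\cE+\cK+\frac1Z\Big).
\]
Combining this with \eqref{basic}, we obtain
\[
\cE+\cK\le\frac{C|H_\perp|}{\sqrt{\alpha t}}\Big(\cE+\cK+\frac1Z\Big).
\]
If $|H_\perp|\le c\delta\sqrt{\sigma t}$ with $c$ small, the prefactor is at most $1/2$. Hence $\cE+\cK\le1/Z$.
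\end{proof}

\begin{proof}[Proof of Proposition \ref{p:pure}]
Take $M=2$. Replacing $a$ by $1$ changes each of $m_L/L^2$, $\min GL/(L^2Z)$ and $\cD$ by at most $C\sigma$. For $a\equiv1$, the hypothesis provides $c_1>0$ such that, for large $L$,
\[
m_L/L^2\le h^2/2-1/(4\eps^2)-c_1 .
\]
For the given $a$, Jensen's inequality yields
\[
\frac12(\av{B_3}-h)^2-\frac{(1+\sigma)^2}{4\eps^2}\le\frac{\min GL}{L^2Z}\le\frac{m_L}{L^2}+\frac{|H_\perp|^2}2 .
\]
For small $\sigma$ and $|H_\perp|$ this gives $\av{B_3}\ge c$.

For the second bound, by \eqref{basic} it suffices to prove that $\liminf\cD(H_\perp)\ge c|H_\perp|^2$ when $a\equiv1$. Let $Y$ minimize $F$ in $Q_{3L+4}$, and let $b$ be its magnetic field. By Lemma \ref{l:paste}(ii), $F[Y;Q]\le m_L+CL$ for every translate $Q\subset Q_{3L}$ of $Q_L$. As above, the average of $b$ over $Q$ is then at least $c$ for large $L$.

Let $e=H_\perp/|H_\perp|$ and $s\in(0,1]$. Let $X$ be the pull-back of $Y$ under $(y,z)\mapsto y-sze$. Its cross-sections are translates of $Y$, its field is $(sb\,e,b)$, and $(\partial_z-iA_3)u=-s\,e\cdot\nabla_Au$. Thus
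\[
\cE[X]\le C/L,\qquad\cK[X]\le Cs^2,\qquad e\cdot\av{B_\perp}\ge cs .
\]
Taking $s$ to be a small multiple of $|H_\perp|$ in \eqref{D} completes the proof.
\end{proof}

\appendix
\section{Appendix. Pointwise estimates}

\begin{lemma}\label{l:pt}
Let $|a|\le M$ and $|H_\perp|\le1$. Minimizers of $GL$ exist, and each of them satisfies \eqref{pt} with a constant $C_0$ that depends only on $\eps$, $h$ and $M$.
\end{lemma}

\begin{proof}
We work in the Coulomb gauge: $\div A=0$ in $\O$ and $A\cdot\nu=0$ on $\partial\O$. Existence follows by the direct method, and $\rho\le M$ by truncation. With $N=B-H$, a minimizer satisfies
\begin{equation}\label{EL}
-\nabla_A^2u=\eps^{-2}(a-\rho)u,\qquad\curl N=\J
\end{equation}
in the weak sense, with no boundary conditions on the test functions.

Extend all the fields periodically to $\R^3$ by repeated reflection in the faces of the box. We reflect $u$ and $a$ as scalars, $A$ as a vector, and $B$, $H$, $N$ as pseudovectors, whose tangential components are odd. The extended $A$ is in $H^1_{loc}$ and is divergence-free. The extended $H$ is piecewise constant and divergence-free, with constant modulus. Hence $\div N=0$. The equations \eqref{EL} hold in $\R^3$, because a test function restricted to any reflected box is an admissible variation there.

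Since $\J\in L^2_{loc}$, we get $N\in H^1_{loc}$, and then $A\in W^{1,6}_{loc}\subset L^\infty_{loc}$. Bootstrapping in \eqref{EL} gives $u,N\in W^{2,p}_{loc}$ and $A\in W^{1,p}_{loc}$ for all $p<\infty$. Moreover,
\[
-\Delta N=\curl\J=\Im(\overline{\nabla_Au}\times\nabla_Au)-\rho(N+H),\qquad\tfrac12\Delta\rho=|\nabla_Au|^2+\eps^{-2}(\rho-a)\rho .
\]
We have $|\Im(\overline{\nabla_Au}\times\nabla_Au)|\le|\nabla_Au|^2$, and $\Delta|N|\ge N\cdot\Delta N/|N|$ where $N\ne0$. On that set, the function $P=|N|+\rho/2$ therefore satisfies
\[
\Delta P\ge\rho\big(|N|-|H|-M\eps^{-2}\big).
\]
Thus $P$ is subharmonic in the open set $\{P>P_0\}$, where $P_0=|H|+M\eps^{-2}+M/2$. If this set were not empty, the strong maximum principle would make the periodic function $P$ equal to a constant greater than $P_0$. But at a vertex of the box, each component of $N$ is odd under one of the reflections, so $N=0$ and $P\le M/2$ there. Hence $P\le P_0$, and $|B|\le C(\eps,h,M)$.

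Finally, on each ball of radius $2$ choose a local Coulomb gauge, in which $\|A\|_{W^{1,4}}\le C$. Interior estimates for \eqref{EL} bound $u$ in $W^{2,4}$, then $\J$ in $W^{1,4}$, and then $N$ in $W^{2,4}$, on smaller concentric balls. The Sobolev embedding gives \eqref{pt}, since $H$ is constant in $\O$.
\end{proof}

\end{document}
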